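\documentclass[runningheads]{llncs}
\usepackage{amsmath,amssymb,stmaryrd}

\newcommand{\A}{\mathbb{A}}
\newcommand{\hole}{\langle\cdot\rangle}
\newcommand{\plug}[1]{\langle #1\rangle}
\newcommand{\isub}[2]{\{#1{\leftarrow}#2\}}
\newcommand{\esub}[2]{[#1{\leftarrow}#2]}
\newcommand{\rb}[1]{\underline{#1}}
\newcommand{\ren}[1]{#1^{\mathtt{R}}}
\newcommand{\st}[3]{\llbracket #1\mid #2\mid #3\rrbracket}
\newcommand{\tox}{\rightarrow_{\mathtt{x}}}
\newcommand{\tolo}{\rightarrow_{lo}}
\newcommand{\seaapp}{\mathtt{sea}_{@}}
\newcommand{\sealam}{\mathtt{sea}_{\lambda}}
\newcommand{\seavar}{\mathtt{sea}_{\mathcal{V}}}
\newcommand{\sub}{\mathtt{sub}}
\DeclareMathOperator{\dom}{dom}

\begin{document}
\title{A Leibniz Rule for the Diamond Machine}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
The external abstract machine of Accattoli and Barenbaum normalizes
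$\lambda$-terms by running a pool of jobs, one for each hole of a partial
normal form. Its implementation theorem says that the machine realizes external
reduction when jobs are scheduled freely, and leftmost-outermost reduction when
they are kept on a stack, with matching numbers of $\beta$-steps.

We give a simpler proof of the full theorem, for the same machine. We collect
the external reducts of a term in a list, whose first element is the leftmost
reduct, and observe that this list obeys a \emph{Leibniz rule} with respect to
holes. This one equation serves both directions of the theorem and both
strategies. It replaces the context read-back lemmas, the addresses, and the
leftmost context invariant of the original proof.
\end{abstract}

\section{Introduction}
An abstract machine is compared with an evaluation strategy by means of a
\emph{read-back}, which turns states into $\lambda$-terms. Most transitions are
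\emph{overhead}: they leave the read-back unchanged, and cannot go on forever.
For the remaining ones, the $\beta$-transitions, two facts have to be shown:
\begin{enumerate}
\item \emph{Projection}: each of them reads back to a step of the strategy;
\item \emph{Reflection}: each step of the strategy is obtained in this way,
possibly after some overhead.
\end{enumerate}
For \emph{strong} evaluation, which continues inside abstractions and
arguments, these facts are usually laborious, since one has to match the data
structures of the machine against a grammar of evaluation contexts.

\paragraph{The Diamond Machine.}
The \emph{external abstract machine} (EXAM) of Accattoli and
Barenbaum~\cite{AB23} stores the finished part of the normal form in an
\emph{approximant}, a term with holes, and keeps a pool with one \emph{job} per
hole. The scheduling of jobs is a parameter. The main result of~\cite{AB23},
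Theorem~\ref{thm:main} below, is that every scheduling is sound for the
non-deterministic \emph{external strategy}, that free scheduling implements
exactly that strategy, and that a stack of jobs implements leftmost(-outermost)
reduction.

\paragraph{Three Arguments.}
The original proof relates jobs to redexes three times. For projection, a
mutual induction shows that a state deprived of one job reads back to an
external context. For reflection, sub-terms are given addresses, and the
address of a redex is traced back to a hole. For leftmost projection, an
induction on runs establishes an invariant about all the ways of filling the
approximant with normal forms, then a non-applying leftmost context, then
arbitrary terms. Leftmost reflection is left to a further, standard argument
based on determinism.

\paragraph{One Equation.}
We consider all the steps of a term at once. Let $\partial t$ be the list of the
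external reducts of $t$, from left to right, and write concatenation as a sum.
For every approximant $\A$, an immediate induction gives
\[
\partial\,\A\plug{t_1,\dots,t_n}
 \;=\; \sum_{i=1}^n \A\plug{t_1,\dots,\partial t_i,\dots,t_n}.
\]
A $\beta$-transition of the $i$-th job computes the $i$-th block of this sum.
Projection then holds because each block is part of the list, and reflection
holds because the blocks exhaust it. The leftmost case is the case $i=1$. Even
$n=0$ is useful: it says that final states are normal forms.

We also shorten the proof that overhead terminates. In~\cite{AB23} it rests on
a measure counting the overhead transitions to come, defined by a recursion
that mimics the machine. The ordinary size of terms turns out to be enough.

\paragraph{Related Work.}
The machine, the theorem, the read-back, and the division into projection,
reflection, transparency, and termination are taken from~\cite{AB23}, which
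contains the only earlier proof known to us. Our invariants on names are
essentially a subset of theirs, supplemented with the order of the stack. Their
method descends from~\cite{ABM14,ABM15}, and their strategy is modeled on a
call-by-value one~\cite{ACS21}. Strong machines go back to
Cr\'egut~\cite{Cre07}. Among recent ones, Accattoli and Sacerdoti
Coen~\cite{AS24} apply jobs to linear logic, and Biernacka et al.~\cite{BCD26}
verify a call-by-need machine using a ghost machine and a potential function.

Our ingredients are elementary and have precedents. Induction on terms written
as a head applied to arguments is used systematically by Joachimski and
Matthes~\cite{JM03}. That reduction below a prefix of a B\"ohm tree takes place
independently in the holes is folklore; see~\cite{Bar84} for background. Lists
of outcomes as a form of non-determinism were popularized by
Wadler~\cite{Wad85}, and the additive notation is borrowed from the
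differential $\lambda$-calculus~\cite{ER03}. That consecutive look-ups visit
older and older entries is familiar from cost analyses of
machines~\cite{ABM14,AS14}. What we add is the use of the ordered Leibniz rule
as the only link between the machine and the two strategies.

\paragraph{Proofs.}
Three routine lemmas are proved in the Appendix, and the rest of the proof is
in the body. No result of~\cite{AB23} is assumed. We rely only on basic
properties of substitution.

\section{External Reducts and the Leibniz Rule}
\paragraph{Terms and Strategies.}
Terms $t ::= x \mid \lambda x.t \mid t\,t$ are taken up to $\alpha$-equivalence,
and $t\isub{x}{u}$ is capture-avoiding substitution. A term is \emph{normal} if
it contains no redex $(\lambda x.t)u$. Each term has exactly one of three
shapes, where $k\geq 0$:
\[
(\lambda x.t)\,u\,t_1\cdots t_k
\qquad\qquad \lambda x.t
\qquad\qquad x\,t_1\cdots t_k.
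\]
\emph{External contexts} have one production for each shape:
\[
C \;::=\; \hole\,t_1\cdots t_k \;\mid\; \lambda x.C \;\mid\;
x\,t_1\cdots t_{i-1}\,C\,t_{i+1}\cdots t_k.
\]
\emph{Leftmost contexts} are generated by the same grammar, with
$t_1,\dots,t_{i-1}$ required to be normal in the last production. These are the
grammars of~\cite{AB23}, with the auxiliary rigid and neutral categories
unfolded. Plugging $C\plug{t}$ may capture variables. \emph{External reduction}
$\tox$ and \emph{leftmost reduction} $\tolo$ consist of the steps
$C\plug{(\lambda x.t)u}\to C\plug{t\isub{x}{u}}$ in which $C$ is external,
respectively leftmost.

\paragraph{The List of Reducts.}
We write finite lists of terms additively: $0$ is the empty list, a term is a
list of length one, and $+$ is concatenation. In particular, $+$ is \emph{not}
commutative. Contexts act on lists elementwise, so that, for instance,
$\lambda x.(t+u)=\lambda x.t+\lambda x.u$ and $\lambda x.0=0$.

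\begin{definition}[List of reducts]\label{def:d}
The list $\partial t$ is given by recursion on $t$:
\[
\begin{array}{rcl}
\partial\bigl((\lambda x.t)\,u\,t_1\cdots t_k\bigr)
  & := & t\isub{x}{u}\,t_1\cdots t_k\\[3pt]
\partial(\lambda x.t) & := & \lambda x.\partial t\\[3pt]
\partial(x\,t_1\cdots t_k)
  & := & \sum_{i=1}^k x\,t_1\cdots(\partial t_i)\cdots t_k.
\end{array}
\]
\end{definition}
The clauses commute with permutations of variables, so $\partial$ is well
defined on $\alpha$-classes and the second clause holds for any choice of the
bound name. For example, with $\mathtt{I}:=\lambda w.w$,
\[
\partial\bigl(x\,(\mathtt{I}y)\,(\mathtt{I}z)\bigr)
= x\,y\,(\mathtt{I}z)+x\,(\mathtt{I}y)\,z.
\]
Comparing the three clauses with the three productions for contexts gives the
following lemma, after which we no longer need evaluation contexts.

\begin{lemma}[Strategies from lists]\label{l:lists}
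\begin{enumerate}
\item \emph{Normal}: $t$ is normal if and only if $\partial t=0$.
\item \emph{External}: $t\tox u$ if and only if $u$ is an element of
$\partial t$.
\item \emph{Leftmost}: $t\tolo u$ if and only if $u$ is the first element of
$\partial t$.
\end{enumerate}
\end{lemma}

\paragraph{Approximants.}
\emph{Approximants} are built from holes, which carry names
$\alpha,\gamma,\dots$, using only the second and third shapes:
\[
\A \;::=\; \hole_\alpha \;\mid\; \lambda x.\A \;\mid\; x\,\A_1\cdots\A_k
\qquad (k\geq 0).
\]
They are not taken up to $\alpha$-equivalence. By the form of the grammar,
replacing a hole with an approximant gives an approximant. If $\A$ has $n$
holes, then $\A\plug{t_1,\dots,t_n}$ is the term obtained by plugging $t_i$ in
the $i$-th hole \emph{from the left}, capture being allowed.

\begin{proposition}[Leibniz rule]\label{p:leibniz}
If $\A$ is an approximant with $n\geq 0$ holes, then for all terms
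$t_1,\dots,t_n$,
\[
\partial\,\A\plug{t_1,\dots,t_n}
 \;=\; \sum_{i=1}^n \A\plug{t_1,\dots,\partial t_i,\dots,t_n}.
\]
\end{proposition}
\begin{proof}
By induction on $\A$. For a hole, both sides are $\partial t_1$. For
$\lambda x.\A'$, apply the second clause of Definition~\ref{def:d} and the
induction hypothesis. For $x\,\A_1\cdots\A_k$, let $u_h$ be $\A_h$ filled with
its segment of $t_1,\dots,t_n$. By the third clause, the left-hand side is
$\sum_{h=1}^k x\,u_1\cdots(\partial u_h)\cdots u_k$. The induction hypothesis
expands each $\partial u_h$ into the sum over the holes of $\A_h$, from left to
right, which gives the right-hand side.\qed
\end{proof}

\section{Preliminaries: The External Abstract Machine}
This section recalls the machine of~\cite{AB23} and states the theorem.

\paragraph{Data Structures.}
The machine works on \emph{codes}, which are terms not taken up to
$\alpha$-equivalence. A \emph{stack} $S=t_1:\dots:t_k$ is a list of codes, and
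$t\,S$ abbreviates $t\,t_1\cdots t_k$. An \emph{environment} $E$ is a list of
entries $\esub{x}{t}$, the newest on the left; $\dom E$ is the set of variables
having an entry, and $E(x)$ is the code in the entry of $x$. Empty stacks and
environments are written $\epsilon$. A \emph{job} $(t,S)_\alpha$ consists of a
code, a stack, and a hole name. A \emph{state} $\st{\A}{P}{E}$ consists of an
approximant, a \emph{pool} $P$ storing finitely many jobs with distinct names,
and an environment.

We write $\ren{t}$ for an $\alpha$-equivalent copy of $t$ whose binders are
pairwise distinct and appear neither in $t$ nor in the current state. A state
is \emph{initial} for $t$, written $t\triangleleft s$, if its approximant is
$\hole_\alpha$, its only job is $(\ren{t},\epsilon)_\alpha$, and its
environment is empty.

\paragraph{Transitions.}
A transition $s\leadsto s'$ selects a job, removes it from the pool, and
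replaces it as in Fig.~\ref{fig:exam}. All transitions except $\beta$ are
\emph{overhead} transitions, written $\leadsto_{\mathtt{o}}$. Note that every
job matches exactly one line of the figure.

\begin{figure}[t]
\[
\begin{array}{c|l|l|l}
 & \textsc{Selected job} & \textsc{Replaced by} & \textsc{Other effect}\\
\hline
\seaapp & (t\,u,\,S)_\alpha & (t,\,u:S)_\alpha & \\[3pt]
\beta & (\lambda x.t,\,u:S)_\alpha & (t,\,S)_\alpha
  & E \mapsto \esub{x}{u}:E\\[3pt]
\sub & (x,\,S)_\alpha,\ x\in\dom E & (\ren{E(x)},\,S)_\alpha & \\[3pt]
\sealam & (\lambda x.t,\,\epsilon)_\alpha & (t,\,\epsilon)_\alpha
  & \hole_\alpha \mapsto \lambda x.\hole_\alpha\\[3pt]
\seavar & (x,\,t_1:\dots:t_k)_\alpha,
  & (t_1,\epsilon)_{\gamma_1},\dots,(t_k,\epsilon)_{\gamma_k}
  & \hole_\alpha \mapsto x\,\hole_{\gamma_1}\cdots\hole_{\gamma_k}\\
 & \quad x\notin\dom E & &
\end{array}
\]
\caption{The EXAM. The last two lines rewrite a hole of the approximant. In the
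last one, $k\geq 0$ and $\gamma_1,\dots,\gamma_k$ are distinct fresh names.}
\label{fig:exam}
\end{figure}

\paragraph{Pool Templates.}
A \emph{pool template} fixes how pools are represented, which jobs may be
selected, and how jobs are inserted. It may insert a returning job
(\emph{dropping}, in the first four lines) differently from a new one
(\emph{adding}, in the last line). All we assume is that selection removes just
the selected job, that insertion adds just the inserted job, and that a
non-empty pool has a selectable job. Two templates are singled out.
\begin{itemize}
\item \emph{Set EXAM}: the pool is a set, and any job may be selected.
\item \emph{Leftmost EXAM}: the pool is a list. Its first job is selected, and
the replacing jobs are put at the front, in the order of
Fig.~\ref{fig:exam}.\footnote{This is the order used in the example and the
proofs about the Leftmost EXAM in~\cite{AB23}. Their general clause for adding
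a list of jobs, read literally, would reverse it.}
\end{itemize}

\paragraph{Read-Back.}
The \emph{unfolding} $\rb{t}_E$ is the term obtained by executing the entries
of $E$ as substitutions:
\[
\rb{t}_\epsilon := t
\qquad\qquad
\rb{t}_{\esub{x}{u}:E} := \rb{t\isub{x}{u}}_E.
\]
Stacks are unfolded elementwise. A job $j=(t,S)_\alpha$ reads back to
$\rb{j}_E:=\rb{t\,S}_E$. The read-back $\rb{s}$ of $s=\st{\A}{P}{E}$ is $\A$
with each hole filled by the read-back of the job of the same name. Thus
$t\triangleleft s$ implies $\rb{s}=t$.

\paragraph{The Implementation Theorem.}
A \emph{run} is a finite sequence of consecutive transitions, and a state is
\emph{reachable} if a run leads to it from an initial state. A state is
\emph{final} if it has no transitions.

\begin{definition}[Implementation]
A machine \emph{implements} a strategy $\to$ if the following hold whenever
$t\triangleleft s$ and $m\geq 0$.
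\begin{enumerate}
\item \emph{Runs to evaluations}: if a run from $s$ to $s'$ has exactly $m$
$\beta$-transitions, then $t\to^m\rb{s'}$.
\item \emph{Evaluations to runs}: if $t\to^m u$, then some run with exactly $m$
$\beta$-transitions leads from $s$ to a state $s'$ with $\rb{s'}=u$.
\end{enumerate}
\end{definition}
The common number $m$ is the \emph{$\beta$-matching} condition of~\cite{AB23}.

\begin{theorem}[Accattoli and Barenbaum]\label{thm:main}
\begin{enumerate}
\item With any template, the EXAM satisfies \emph{runs to evaluations} for
$\tox$.
\item The Set EXAM implements $\tox$.
\item The Leftmost EXAM implements $\tolo$.
\item With any template, a reachable final state has an empty pool, and its
approximant is a normal term, equal to its read-back.
\end{enumerate}
\end{theorem}
The theorem is the conjunction of
Corollaries~\ref{c:sound}--\ref{c:final} below. The diamond properties of
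$\tox$ and of the Set EXAM are separate results of~\cite{AB23}. They play no
role in the proof, and are recalled at the end of the Appendix.

\section{Runs to Evaluations}
Unless a template is named, the statements from here on hold for all templates.

\paragraph{Invariants.}
We need some bookkeeping about names. It does not mention reduction, and it
puts no constraint on the variables of the approximant. A variable
\emph{appears} in an expression if it occurs there in any role, including as a
binder or as the left-hand side of an entry.

\begin{lemma}[Invariants]\label{l:inv}
Let $\st{\A}{P}{E}$ be reachable.
\begin{enumerate}
\item \emph{Holes}: the holes of $\A$ have distinct names, which are exactly
the names of the jobs in $P$. In the Leftmost EXAM, $P$ lists the jobs in the
left-to-right order of their holes.
\item \emph{Abstractions}: if $\lambda x.t$ occurs in the code or the stack of
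a job, then $x$ appears nowhere in $P$ or $E$ outside that occurrence.
\item \emph{Entries}: if $E=E_1:\esub{x}{u}:E_2$, then $x$ appears neither in
$u$ nor in $E_2$.
\end{enumerate}
\end{lemma}
The last two points make unfolding behave as expected.

\begin{lemma}[Unfolding]\label{l:unf}
Let $\st{\A}{P}{E}$ be reachable.
\begin{enumerate}
\item $\rb{t\,S}_E=\rb{t}_E\,\rb{S}_E$ for all $t$ and $S$, and $\rb{x}_E=x$ if
$x\notin\dom E$.
\item $\rb{x}_E=\rb{E(x)}_E$ if $x\in\dom E$.
\item If $\lambda x.t$ occurs in a job, then
$\rb{\lambda x.t}_E=\lambda x.\rb{t}_E$, and
$\rb{t\isub{x}{u}}_E=\rb{t}_E\isub{x}{\rb{u}_E}$ for all $u$.
\end{enumerate}
\end{lemma}

\begin{proposition}[Overhead transparency]\label{p:transp}
If $s$ is reachable and $s\leadsto_{\mathtt{o}} s'$, then $\rb{s}=\rb{s'}$.
\end{proposition}
\begin{proof}
The environment and the other jobs do not change, so it suffices to compare the
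terms placed at the position of the selected hole. The required equations are
\[
\begin{array}{r@{\ \ }l@{\qquad}r@{\ \ }l}
\seaapp: & \rb{(t\,u)\,S}_E=\rb{t\,(u:S)}_E, &
\sealam: & \rb{\lambda x.t}_E=\lambda x.\rb{t}_E,\\[5pt]
\sub: & \rb{x\,S}_E=\rb{\ren{E(x)}\,S}_E, &
\seavar: & \rb{x\,t_1\cdots t_k}_E=x\,\rb{t_1}_E\cdots\rb{t_k}_E.
\end{array}
\]
The one for $\seaapp$ holds by definition. The others follow from
Lemma~\ref{l:unf}, given that $\ren{E(x)}$ and $E(x)$ are equal as terms.\qed
\end{proof}

\paragraph{Blocks.}
Let $s=\st{\A}{P}{E}$ be reachable. By Lemma~\ref{l:inv}.1, we can number its
jobs $j_1,\dots,j_n$ following their holes from left to right, and the Leftmost
EXAM selects $j_1$. Put $r_i:=\rb{j_i}_E$. Then $\rb{s}=\A\plug{r_1,\dots,r_n}$,
and the Leibniz rule cuts the reducts of $\rb{s}$ into one \emph{block} per
job:
\begin{equation}\label{eq:blocks}
\partial\rb{s}=B_1+\dots+B_n,
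\qquad\text{where } B_i:=\A\plug{r_1,\dots,\partial r_i,\dots,r_n}.
\end{equation}

\begin{proposition}[$\beta$-transitions compute blocks]\label{p:block}
If $s$ is reachable and $s\leadsto_\beta s'$ selects $j_i$, then $B_i$ is the
one-element list $\rb{s'}$.
\end{proposition}
\begin{proof}
Let $j_i=(\lambda x.t,\,u:S)_\alpha$ and $E':=\esub{x}{u}:E$. By
Lemma~\ref{l:inv}.2, $x$ appears neither in $S$ nor in the other jobs. Hence
the other jobs have the same read-back under $E$ and $E'$, and, by
Lemma~\ref{l:unf},
\[
\partial r_i
=\partial\bigl((\lambda x.\rb{t}_E)\,\rb{u}_E\,\rb{S}_E\bigr)
=\rb{t}_E\isub{x}{\rb{u}_E}\,\rb{S}_E
=\rb{t\isub{x}{u}\,S}_E
=\rb{t\,S}_{E'}.
\]
This is the read-back of the $i$-th job of $s'$, and $\A$ is unchanged.\qed
\end{proof}

\begin{corollary}[Runs to evaluations]\label{c:sound}
If $t\triangleleft s_0$ and a run from $s_0$ to $s_1$ has exactly $m$
$\beta$-transitions, then $t\tox^m\rb{s_1}$. For the Leftmost EXAM,
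$t\tolo^m\rb{s_1}$.
\end{corollary}
\begin{proof}
We have $\rb{s_0}=t$, and overhead transitions preserve the read-back. For a
transition $s\leadsto_\beta s'$ of the run, $\rb{s'}$ is an element of
$\partial\rb{s}$ by \eqref{eq:blocks} and Proposition~\ref{p:block}. In the
Leftmost EXAM it is the first element, because $i=1$. By Lemma~\ref{l:lists},
$\rb{s}\tox\rb{s'}$, respectively $\rb{s}\tolo\rb{s'}$.\qed
\end{proof}

\section{Evaluations to Runs}
The converse uses the same equation~\eqref{eq:blocks}. We only have to check
that the machine does not get lost in overhead.

\paragraph{Overhead Termination.}
Each search transition consumes a constructor of the unfolded codes, while
$\sub$ transitions move towards the end of the environment.

\begin{proposition}[Overhead termination]\label{p:term}
No infinite sequence of overhead transitions starts from a reachable state.
\end{proposition}
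\begin{proof}
Along such a sequence $E$ is fixed. Consider the total number of constructors
of the terms $\rb{t}_E$, where $t$ ranges, with multiplicity, over the codes of
the jobs and the elements of their stacks. By Lemma~\ref{l:unf}, $\sub$
preserves this number, while $\seaapp$, $\sealam$, and $\seavar$ decrease it by
one, as they remove an application, an abstraction, and a variable,
respectively.

So, from some point on, all transitions are $\sub$. These preserve the finite
set of job names, hence some job is selected infinitely often. If it is
selected with code $x$, and the next time with code $y$, then $E(x)=y$. By
Lemma~\ref{l:inv}.3, the entry of $y$ is strictly to the right of the entry of
$x$. This cannot happen infinitely often in a row, since $E$ is finite.\qed
\end{proof}

\paragraph{Reflection.}
Once overhead is exhausted, every selectable job is ready to compute its block.

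\begin{corollary}[Evaluations to runs]\label{c:complete}
Let $t\triangleleft s_0$. If $t\tox^m u$, then the Set EXAM has a run from
$s_0$, with exactly $m$ $\beta$-transitions, to a state that reads back to $u$.
The same holds for $\tolo$ and the Leftmost EXAM.
\end{corollary}
\begin{proof}
By induction on $m$, it suffices to show that if $s$ is reachable and $\rb{s}$
reduces to $u$ in one step, then $s\leadsto_{\mathtt{o}}^*\leadsto_\beta s'$
with $\rb{s'}=u$. By Propositions~\ref{p:transp} and~\ref{p:term}, we may assume
that $s$ has no overhead transitions. Then every selectable job of $s$ matches
the $\beta$ line of Fig.~\ref{fig:exam}. We now use Lemma~\ref{l:lists},
equation~\eqref{eq:blocks}, and Proposition~\ref{p:block}.
\begin{itemize}
\item \emph{Set EXAM.} The term $u$ is an element of $\partial\rb{s}$, hence of
some $B_i$. The job $j_i$ is selectable, so $s\leadsto_\beta s'$ with
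$B_i=\rb{s'}$. Thus $\rb{s'}=u$.
\item \emph{Leftmost EXAM.} The term $u$ is the first element of
$\partial\rb{s}$, so $n\geq 1$. The job $j_1$ is selectable, so
$s\leadsto_\beta s'$ with $B_1=\rb{s'}$. Thus $\rb{s'}=u$.\qed
\end{itemize}
\end{proof}

\begin{corollary}[Final states]\label{c:final}
If $s=\st{\A}{P}{E}$ is reachable and final, then $P$ is empty and $\rb{s}=\A$
is a normal term.
\end{corollary}
\begin{proof}
A non-empty pool has a selectable job, and every job matches a line of
Fig.~\ref{fig:exam}. So $n=0$ and $\rb{s}=\A$. By~\eqref{eq:blocks},
$\partial\rb{s}=0$, and Lemma~\ref{l:lists}.1 applies.\qed
\end{proof}
This completes the proof of Theorem~\ref{thm:main}.

\section{Conclusions}
The correctness of the EXAM separates into a fact about terms and some
bookkeeping about environments. The fact is that the reducts of a filled
approximant are those of its fillers, in order. Because it is an equation, it
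gives projection and reflection together. Because it is an equation between
lists, it covers the leftmost strategy as well, and the only property of the
stack template left to check is that jobs stay in the order of their holes.

Like the theorem, our proof counts only $\beta$-transitions. Unlike the measure
of~\cite{AB23}, the termination argument does not compute the exact number of
overhead transitions, and we make no claim about their cost.

\appendix
\section{Proof Appendix}

\subsection{External Reducts and the Leibniz Rule}
\paragraph{Proof of Lemma~\ref{l:lists} (Strategies from lists).}
Plugging a redex in a context built by the first, second, or third production
gives a term of the first, second, or third shape, respectively. So the shape
of $t$ determines the outermost production of any step from $t$. We prove the
three points together, by induction on $t$.
\begin{itemize}
\item $t=(\lambda x.r)\,q\,t_1\cdots t_k$. The term is not normal. In both
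strategies its only step contracts the head redex, and the result is the only
element of $\partial t$.
\item $t=\lambda x.r$. The term is normal if and only if $r$ is. In both
strategies its steps are those of $r$, under $\lambda x$. Apply the induction
hypothesis.
\item $t=x\,t_1\cdots t_k$. The term is normal if and only if all the $t_i$
are, and its external steps are the external steps of the $t_i$. So Points~1
and~2 follow from the induction hypothesis. A leftmost step of $t$ is a
leftmost step of some $t_i$ with $t_1,\dots,t_{i-1}$ normal. By the induction
hypothesis, this means replacing $t_i$ with the first element of
$\partial t_i$, where $\partial t_1=\dots=\partial t_{i-1}=0$. That is exactly
the first element of $\partial t$.\qed
\end{itemize}

\subsection{Runs to Evaluations}
\paragraph{Proof of Lemma~\ref{l:inv} (Invariants).}
Initial states satisfy the three points, the second by the definition of
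$\ren{t}$. We check that transitions preserve them.
\begin{enumerate}
\item \emph{Holes.} Only $\seavar$ changes the names, and it replaces $\alpha$
with the fresh names $\gamma_1,\dots,\gamma_k$ both in $\A$ and in $P$. In the
Leftmost EXAM, the replacing jobs always take the place of the selected one, in
the order of their holes.
\item \emph{Abstractions.} Transitions other than $\sub$ only move or delete
pieces of $P$ and $E$; in $\beta$, the binder is moved to the left-hand side of
the new entry. So each abstraction in a job of the target was in a job of the
source, and any variable that appears outside it in the target already did so
in the source. For $\sub$, the abstractions of the copy $\ren{E(x)}$ satisfy
the claim because their binders are fresh and distinct. Every variable of the
copy is fresh or appears in $E$, so it is not the binder of an abstraction that
was already in a job.
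\item \emph{Entries.} Only $\beta$ changes $E$, by adding an entry on the left.
The claim for this entry follows from Point~2 for the abstraction being
consumed.\qed
\end{enumerate}

\paragraph{Proof of Lemma~\ref{l:unf} (Unfolding).}
\begin{enumerate}
\item A substitution $\isub{y}{r}$ commutes with application and fixes the
variables other than $y$.
\item Let $E=E_1:\esub{x}{u}:E_2$. By Lemma~\ref{l:inv}.3, the substitutions of
$E_1$ fix both $x$ and $u$, and $\isub{x}{u}$ sends both to $u$. So
$\rb{x}_E=\rb{u}_{E_2}=\rb{u}_E$.
\item By Lemma~\ref{l:inv}.2, every entry $\esub{y}{r}$ of $E$ has $y\neq x$
and $x$ not free in $r$. Under these conditions, for all $t$ and $u$, we have
$(\lambda x.t)\isub{y}{r}=\lambda x.t\isub{y}{r}$ and, by the substitution
lemma~\cite[Lemma~2.1.16]{Bar84},
\[
t\isub{x}{u}\isub{y}{r}=t\isub{y}{r}\isub{x}{u\isub{y}{r}}.
\]
Apply these equations to each entry in turn.\qed
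\end{enumerate}

\subsection{The Diamond Properties}
For completeness, we recall these two results of~\cite{AB23}, with essentially
their arguments. Nothing above depends on them.

\begin{proposition}[Diamonds]
\begin{enumerate}
\item If $t\tox u$ and $t\tox r$ with $u\neq r$, then $u\tox q$ and $r\tox q$
for some $q$.
\item From a reachable state of the Set EXAM, two transitions on the same job
differ at most in their fresh names. Two transitions on different jobs, with
disjoint fresh names, can be performed in either order. The results are equal,
except that two $\beta$-transitions add their entries $\esub{x}{u}$ and
$\esub{y}{r}$ in opposite orders; in that case $x$ does not appear in $r$, nor
$y$ in $u$.
\end{enumerate}
\end{proposition}
\begin{proof}
Point~1 is by induction on $t$. A term of the first shape has only one reduct.
Two steps under $\lambda x$, or in the same argument of $x\,t_1\cdots t_k$, are
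joined by the induction hypothesis, and steps in different arguments commute.
For Point~2, a job determines its line in Fig.~\ref{fig:exam}, and a transition
touches neither the other job nor its hole. It could affect the other
transition only by creating an entry $\esub{x}{u}$, but then $x$ does not
appear in the other job, by Lemma~\ref{l:inv}.2.\qed
\end{proof}

\end{document}
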